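\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}

\title{The Strength of the Adversarial Ramsey Principle}
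\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the adversarial Ramsey principle for $\Sigma^1_n$ sets is equivalent to the determinacy of $\Sigma^1_n$ games on the integers. This answers a question of de Rancourt at every level of the projective hierarchy. We also determine how much of the principle is provable in higher-order arithmetic: the boundary is the same as for games on the integers, one Borel level above the boundary for games on the reals.

\medskip\noindent MSC (2020): 03E60, 03B30, 03E15, 05D10.

\noindent Keywords: determinacy, Gowers space, unravelling, higher-order arithmetic.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The adversarial Ramsey principle combines Gowers's Ramsey theorem for block sequences \cite{Gowers} with Martin's Borel determinacy theorem \cite{Martin75}. In its original form, due to Rosendal \cite{Rosendal}, it concerns a vector space with a countably infinite basis over a countable field, and a set $A$ of infinite sequences of nonzero vectors. Players $\I$ and $\II$ build a sequence by choosing vectors alternately, each from a block subspace that the opponent has just named. Player $\I$ aims at $A$, and Player $\II$ at its complement. The principle says that, inside a suitable block subspace, one of them wins under a handicap: he names only tails of that subspace, while his opponent names arbitrary block subspaces of it.

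Rosendal proved the principle for $\Sigma^0_3$ and $\Pi^0_3$ sets. De Rancourt \cite{dR} extended it to the abstract setting of \emph{Gowers spaces} and proved it for all Borel sets, using a variant of Kastanas's game \cite{Kastanas} whose moves include subspaces. Write $\Adv(\Gamma)$ for the principle restricted to sets in $\Gamma$ and to analytic Gowers spaces (see \S\ref{SectPrelim}). Write $\Det_\omega(\Gamma)$ and $\Det_\R(\Gamma)$ for the determinacy of $\Gamma$ games with moves in $\omega$ and in $\R$, respectively.

\begin{theorem}[de Rancourt]
For pointclasses $\Gamma$ with mild closure properties, including each $\Sigma^1_n$,
\[\Det_\R(\Gamma)\to\Adv(\Gamma)\to\Det_\omega(\Gamma).\]
\end{theorem}

De Rancourt asked where $\Adv(\Gamma)$ lies between these bounds, in terms of implication and of consistency strength. To our knowledge this has remained open even for analytic sets. Since the players name subspaces, one might expect the principle to share the strength of games on the reals. Our main result places it at the other end.

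\begin{theorem}\label{ThmProj}
Let $1\le n<\omega$. The following are equivalent over $\ZFC$:
\begin{enumerate}
\item $\Adv(\Sigma^1_n)$;
\item $\Adv(\Pi^1_n)$;
\item $\Det_\omega(\Sigma^1_n)$.
\end{enumerate}
In particular, $\Adv(\Sigma^1_1)$ holds if and only if every real has a sharp.
\end{theorem}

For Borel sets both bounds are theorems of $\ZFC$. Following Friedman \cite{Friedman}, one compares them by counting uses of the power set axiom. Let $\ZFC^-_k$ be $\ZFC^-+{}$``$\Ps^k(\omega)$ exists,'' a set-theoretic form of $(k+2)$nd-order arithmetic. Montalb\'an and Shore \cite{MS} located the limit of determinacy in second-order arithmetic within the difference hierarchy over $\Sigma^0_3$. Aguilera and Kouptchinsky \cite{AK} showed that for $\ZFC^-_k$ it lies in the difference hierarchy $(\Sigma^0_{k+3})_m$. The adversarial Ramsey principle has the same limit.

\begin{theorem}\label{ThmBorel}
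Let $1\le k<\omega$. Then,
\begin{enumerate}
\item $\ZFC^-_k\vdash\Adv((\Sigma^0_{k+3})_m)$ for each $m$; but
\item $\ZFC^-_k\nvdash\forall m\ \Adv((\Sigma^0_{k+3})_m)$; and
\item $\ZFC^-_k\nvdash\Det_\R(\Sigma^0_{k+3})$.
\end{enumerate}
\end{theorem}

Thus the first item cannot be obtained from the determinacy of real games of the same Borel rank. Combined with the construction of $\beta$-models in \cite{AK}, its proof gives an equivalence at each finite level from the fourth on.

\begin{theorem}\label{ThmSchemes}
Let $4\le n<\omega$. The schemes $\{\Adv((\Sigma^0_n)_m):m<\omega\}$ and $\{\Det_\omega((\Sigma^0_n)_m):m<\omega\}$ are equivalent over $\ZFC^-$.
\end{theorem}

Our unravelling argument parallels the idea behind the upper bounds of \cite{AK}. There, a game on the integers is unravelled into a game on an uncountable set. The new game is cheaper than its size suggests, because a win in it is still witnessed by a countable strategy. Adversarial games have the same feature: their moves are reals, but a win is witnessed by a tree of finite sequences of points.

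We exploit this twice. In \S\ref{SectUpper}, we unravel adversarial games using auxiliary moves that are countable, so that the first unravelling costs no additional power set. In \S\ref{SectProj}, we show that each node of a suitable witnessing tree has its set of successors in a small inner model, although the whole tree need not belong to that model. The use of small models to derive Ramsey properties from determinacy on the integers has a precedent in work of Harrington and Kechris \cite{HK}. The second argument also gives the following, for which de Rancourt's proof uses $\AD_\R$.

\begin{theorem}\label{ThmAD}
Assume $\mathsf{ZF}+\AD^+$. Then every set is adversarially Ramsey in every analytic Gowers space.
\end{theorem}

\begin{remark}
We do not settle de Rancourt's question for arbitrary pointclasses. In the space of infinite subsets of $\omega$, the principle yields the classical Ramsey property. A proof of $\Det_\omega(\Gamma)\to\Adv(\Gamma)$ for all $\Gamma$ in $\mathsf{ZF}+\mathsf{DC}$ would therefore show that $\AD$ implies that all sets are Ramsey, which is open as far as we know. We also do not treat $k=0$ in Theorem \ref{ThmBorel}, or decide whether the equivalence in Theorem \ref{ThmSchemes} holds for each $m$ separately.
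\end{remark}

\section{Preliminaries}\label{SectPrelim}

\subsection{Pointclasses and theories}

Pointclasses are boldface unless a parameter is displayed. For a set $Y$, we give $Y^\omega$ the product of the discrete topologies. The only exception is that in $\Det_\R(\Gamma)$ the reals carry their usual topology. Put $(\Sigma^0_n)_1=\Sigma^0_n$, and let $(\Sigma^0_n)_{m+1}$ consist of the sets $U\setminus V$ with $U\in\Sigma^0_n$ and $V\in(\Sigma^0_n)_m$. These classes exhaust the Boolean combinations of $\Sigma^0_n$ sets. Other conventions shift $m$ by a bounded amount, which will not matter.

The theory $\ZFC^-$ is $\ZFC$ without the power set axiom, formulated with collection and the well-ordering principle. Let $\KP^k_m$ be Kripke--Platek set theory with infinity, ``$\Ps^k(\omega)$ exists,'' $\Sigma_m$-collection and $\Delta_m$-separation. Any given finite part of $\ZFC^-_k+V=L[x]$ follows from $\KP^k_m+V=L[x]$ for large $m$. We use two results on Borel determinacy.

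\begin{theorem}[Martin {\cite[\S1.4]{MartinBook}}]\label{ThmMartin}
For each $m$, $\ZFC^-$ proves that every $(\Sigma^0_3)_m$ game with moves in an arbitrary set is determined.
\end{theorem}

We need this only under $V=L[x]$. Martin's argument is presented in \cite{MS} for countable trees and in \cite[\S4]{AK} for uncountable ones.

\begin{theorem}[Aguilera and Kouptchinsky {\cite[\S3 and Remark 1.7]{AK}}]\label{ThmAK}
Let $k\ge1$ and $m\ge2$.
\begin{enumerate}
\item In the least level of $L$ that satisfies $\KP^k_m$, some $(\Sigma^0_{k+3})_m$ game on $\omega$ is not determined.
\item Provably in $\ZFC^-$, $\Det_\omega((\Sigma^0_{k+3})_m)$ implies that for every real $x$ there is an $\alpha$ with $L_\alpha[x]\models\KP^k_m$.
\end{enumerate}
\end{theorem}

\subsection{Gowers spaces}

The next two definitions are de Rancourt's. We write $v\in p[s]$ for his $s\cat v\vartriangleleft p$.

\begin{definition}[Gowers space]
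A \emph{Gowers space} consists of a nonempty set $P$ of \emph{subspaces}, a nonempty countable set $X$ of \emph{points}, quasi-orders $\le$ and $\le^*$ on $P$, and sets $p[s]\subseteq X$ for $p\in P$ and $s\in X^{<\omega}$, such that:
\begin{itemize}
\item[(G1)] $p\le q$ implies $p\le^*q$;
\item[(G2)] if $p\le^*q$, there is an $r$ with $r\le p$, $r\le q$ and $p\le^*r$;
\item[(G3)] every $\le$-decreasing $\omega$-sequence has a $\le^*$-lower bound;
\item[(G4)] $p[s]\neq\emptyset$, and $p\le q$ implies $p[s]\subseteq q[s]$.
\end{itemize}
The space is \emph{analytic} if $P$ is an analytic set of reals and the relations $\le$, $\le^*$ and $v\in p[s]$ are relatively Borel.
\end{definition}

In Rosendal's example, $P$ is the set of block subspaces, $\le$ is inclusion, $p\le^*q$ means that $q$ contains a tail of $p$, and $p[s]=p\setminus\{0\}$.

We take $X$ to be $\omega$ or a natural number. For an analytic space, each axiom asserts, for all reals, an implication between $\Sigma^1_1$ statements. Let $M$ be a transitive model of enough of $\ZFC^-$ containing a subspace and a code for the space. Then $M$ is $\Sigma^1_1$-correct, so $P\cap M$ is a Gowers space in $M$.

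\begin{definition}[Adversarial games]
Fix $q\in P$. The players build a sequence in $X^\omega$, called the \emph{outcome}. Let $s$ be the part built so far. If $|s|$ is even, $\II$ names a subspace $r\le q$ and $\I$ picks the next point from $r[s]$. If $|s|$ is odd, the roles are exchanged. In the game $\mathsf A_q$, the subspaces $r$ named by $\I$ must also satisfy $q\le^*r$. In the game $\mathsf B_q$, this restriction applies to $\II$ instead.

A set $A\subseteq X^\omega$ is \emph{adversarially Ramsey} if for every $p$ there is a $q\le p$ such that either $\I$ has a strategy in $\mathsf A_q$ with all outcomes in $A$, or $\II$ has a strategy in $\mathsf B_q$ with no outcome in $A$.
\end{definition}

\subsection{Countable witnesses}

Trees are assumed nonempty unless they are only used to represent closed sets. For a tree $T\subseteq X^{<\omega}$, we write $T(s)=\{v:s\cat v\in T\}$, and $[T]$ for the set of its branches.

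\begin{definition}
A set $D\subseteq X$ is \emph{$q$-dense at $s$} if it meets $r[s]$ for all $r\le q$. It is \emph{$q$-large at $s$} if it contains $r[s]$ for some $r$ with $q\le^*r$.

A tree $T$ is a \emph{$\I$-tree below $q$} if, for $s\in T$, the set $T(s)$ is $q$-dense at $s$ when $|s|$ is even and $q$-large at $s$ when $|s|$ is odd. Exchanging the parities defines a \emph{$\II$-tree below $q$}.
\end{definition}

\begin{lemma}\label{LemBasic}
\begin{enumerate}
\item Every $\le^*$-decreasing $\omega$-sequence has a $\le^*$-lower bound.
\item If $q'\le^*q$, then sets that are $q$-dense ($q$-large) at $s$ are $q'$-dense ($q'$-large) at $s$.
\item A set that is $q$-large at $s$ contains $r[s]$ for some $r\le q$ with $q\le^*r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a $\le^*$-decreasing sequence $(p_i)$, let $r_0=p_0$. If $p_i\le^*r_i$, then $p_{i+1}\le^*r_i$, so (G2) gives $r_{i+1}\le p_{i+1},r_i$ with $p_{i+1}\le^*r_{i+1}$. Applying (G3) to $(r_i)$ proves the first item.

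The second item is clear for largeness. For density, let $r\le q'$. By (G2) there is an $r'\le r,q$, and a set that is $q$-dense at $s$ meets $r'[s]\subseteq r[s]$. The third item follows from (G2) and (G4).
\end{proof}

\begin{lemma}\label{LemTrees}
Player $\I$ has a strategy in $\mathsf A_q$ with all outcomes in $A$ if and only if there is a $\I$-tree $T$ below $q$ with $[T]\subseteq A$. The same holds for $\II$, $\mathsf B_q$, $\II$-trees and the complement of $A$.
\end{lemma}
\begin{proof}
Given $T$, Player $\I$ can keep the play in $T$. At even nodes he uses density. At odd nodes he names a subspace given by Lemma \ref{LemBasic}(3).

Conversely, given a strategy $\sigma$, we build $T$ and attach to each $s\in T$ a position $h_s$ consistent with $\sigma$ whose points form $s$. If $|s|$ is even, let $T(s)$ be the set of replies of $\sigma$ at $h_s$ to the subspaces that $\II$ may name. For each reply, extend $h_s$ using one subspace that produces it. If $|s|$ is odd, let $T(s)=r[s]$, where $r$ is named by $\sigma$ at $h_s$, and extend $h_s$ accordingly. Then $T$ is a $\I$-tree below $q$ whose branches are outcomes of $\sigma$. The proof for $\II$ is symmetric.
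\end{proof}

In theories where $P$ may be a proper class, we take the formulation with trees as the definition of $\Adv$. In an analytic space, density is $\Pi^1_1$ and largeness is $\Sigma^1_1$. Hence, for Borel $A$, a witness $(q,T)$ found in a $\Sigma^1_1$-correct model is a witness in $V$.

\subsection{Games with generalized quantifiers}

The following games go back to Aczel \cite{Aczel}. In this definition, $X$ may be any nonempty set.

\begin{definition}[Quantifier system]
A \emph{quantifier system} $Q$ on $X$ assigns to each $s\in X^{<\omega}$ a nonempty, upward closed family $Q_s$ of nonempty subsets of $X$. Its \emph{dual} $\check Q$ is given by letting $\check Q_s$ consist of the sets that meet every member of $Q_s$. A \emph{$Q$-tree} is a tree $T$ with $T(s)\in Q_s$ for all $s\in T$. A set $A\subseteq X^\omega$ is \emph{$Q$-determined} if there is a $Q$-tree $T$ with $[T]\subseteq A$ or a $\check Q$-tree $T$ with $[T]\cap A=\emptyset$.
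\end{definition}

Ordinary determinacy is the case where $Q_s$ consists of all nonempty sets for even $|s|$, and $Q_s=\{X\}$ for odd $|s|$.

Let $\B$ be a nonempty set of subspaces of a Gowers space. Call $D\subseteq X$ \emph{$\B$-positive at $s$} if it meets $r[s]$ for all $r\in\B$, and \emph{$\B$-large at $s$} if it contains $r[s]$ for some $r\in\B$. These two families are dual to each other. Let $Q^\B_s$ be the family of $\B$-positive sets at $s$ when $|s|$ is even, and the family of $\B$-large sets at $s$ when $|s|$ is odd.

The next lemma adapts the usual construction of a selective ultrafilter from $\CH$. It does not require $T$ to belong to $M$.

\begin{lemma}\label{LemTower}
Let $p$ be a subspace of an analytic Gowers space. Let $M$ be a transitive model of $\ZFC^-_1+\CH$, possibly $V$ itself, containing $p$ and a code for the space. There is a nonempty set $\B\in M$ of subspaces with the following property. If $T$ is a $Q^\B$-tree (respectively, a $\check Q^\B$-tree) and $T(s)\in M$ for all $s\in T$, then $T$ is a $\I$-tree (respectively, a $\II$-tree) below some $q\le p$.
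\end{lemma}
\begin{proof}
Work in $M$, and list the pairs $(s,D)$ with $s\in X^{<\omega}$ and $D\subseteq X$ in order type $\omega_1$. We build a $\le^*$-decreasing sequence $(p_\alpha)_{\alpha<\omega_1}$ with $p_0=p$, using Lemma \ref{LemBasic}(1) at limits. Let $(s,D)$ be the $\alpha$th pair. If $D$ is $p_\alpha$-dense at $s$, put $p_{\alpha+1}=p_\alpha$. Otherwise choose $p_{\alpha+1}\le p_\alpha$ with $p_{\alpha+1}[s]\cap D=\emptyset$. Let
\[\B=\{r\in P\cap M:\ p_\alpha\le^*r\text{ for some }\alpha<\omega_1^M\}.\]

Return to $V$, and let $s\in T$. If $T(s)$ is $\B$-large at $s$, then it is $p_\alpha$-large at $s$ for some $\alpha$. Suppose that $T(s)$ is $\B$-positive at $s$. It meets every $p_\alpha[s]$ and belongs to $M$. By construction, it is $p_\alpha$-dense at $s$ in $M$ for some $\alpha$, and by $\Pi^1_1$ absoluteness this is true in $V$.

Choose the appropriate index $\alpha_s$ for each $s\in T$. As $T$ is countable, Lemma \ref{LemBasic}(1) and (G2) give a $q\le p$ with $q\le^*p_{\alpha_s}$ for all $s\in T$. Lemma \ref{LemBasic}(2) completes the proof.
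\end{proof}

\section{Unprovability of Adversarial Ramsey Principles in Higher-Order Arithmetic}

The lower bounds come from the following instance of de Rancourt's second implication.

\begin{lemma}\label{LemLower}
$\ZFC^-$ proves $\Adv(\Gamma)\to\Det_\omega(\Gamma)$ for every pointclass $\Gamma$.
\end{lemma}
\begin{proof}
Let $X=\omega$ and $P=\{p\}$, with $p[s]=\omega$ for all $s$. This is an analytic Gowers space. Its $\I$-trees and $\II$-trees are the quasistrategies of the two players in the ordinary game.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBorel}(2)]
A proof of $\forall m\ \Adv((\Sigma^0_{k+3})_m)$ would give a proof of $\forall m\ \Det_\omega((\Sigma^0_{k+3})_m)$ from finitely many axioms of $\ZFC^-_k$. For large $m$, these axioms hold in the least level of $L$ satisfying $\KP^k_m$. This contradicts Theorem \ref{ThmAK}(1).
\end{proof}

\section{Provability of Adversarial Ramsey Principles in Higher-Order Arithmetic}\label{SectUpper}

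A quantifier system on $X$ defines an ordinary game on $\Ps(X)$, in which $\I$ offers a member of $Q_s$ and $\II$ picks a point from it. Unravelling that game directly would require moves in $\Ps(\Ps(X))$. We show that moves in $\Ps(X^{<\omega})$ suffice. The construction is Martin's unravelling, in the version with terminal positions from \cite[Chapter 2]{MartinBook}, applied to countably many closed sets at once. The additional point is that the auxiliary moves never mention the sets that have been offered.

\begin{lemma}[$\ZFC^-$]\label{LemUnravel}
Let $n\ge2$ and $m\ge1$. Suppose that $\Ps(X^{<\omega})$ exists and that every $(\Sigma^0_n)_m$ game with moves in this set is determined. Then every $(\Sigma^0_{n+1})_m$ set $A\subseteq X^\omega$ is $Q$-determined, for every quantifier system $Q$ on $X$.
\end{lemma}

\begin{proof}
The set $A$ is built from countably many closed sets $[K_i]$, where each $K_i\subseteq X^{<\omega}$ is a tree. Define $\chi\colon X^\omega\to2^\omega$ by $\chi(a)(i)=1$ if and only if $a\in[K_i]$. In the construction of $A$, replace $[K_i]$ by the clopen set $\{b:b(i)=1\}$. This gives a $(\Sigma^0_n)_m$ set $B\subseteq2^\omega$ with $A=\chi^{-1}(B)$.

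\paragraph{The auxiliary game.}
At each moment there is a \emph{current node} $s\in X^{<\omega}$, and some nodes are \emph{marked}, each for one of the players. Initially $s$ is empty and no node is marked. Round $i$ has three steps.
\begin{itemize}
\item[(a)] Let $E$ be the set of nodes $t\supseteq s$ such that $t\notin K_i$, every $u$ with $s\subseteq u\subsetneq t$ is in $K_i$, and no $u$ with $s\subseteq u\subseteq t$ is marked. Player $\I$ plays a set $Z\subseteq E$.
\item[(b)] Player $\II$ either \emph{challenges} some $t\in Z$ or \emph{accepts}. After a challenge, $t$ becomes the current node and we set $b(i)=0$. After an acceptance, the nodes in $Z$ are marked for $\I$, those in $E\setminus Z$ are marked for $\II$, and we set $b(i)=1$.
\item[(c)] Let $s$ now be the current node. Player $\I$ plays $D\in Q_s$, Player $\II$ picks $v\in D$, and $s\cat v$ becomes the current node.
\end{itemize}
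If at any moment the current node is marked, the game stops, and the player for whom it is marked wins. If the game never stops, $\I$ wins exactly when $b\in B$. Note that a node is marked at most once in a run.

All moves can be coded by subsets of $X^{<\omega}$. We read illegal moves as fixed legal ones and ignore moves made after the game stops. The payoff then has the form $O\cup(F\cap b^{-1}(B))$, where $O$ is open, $F$ is closed and disjoint from $O$, and $b$ depends continuously on the run. As $n\ge2$, this set is $(\Sigma^0_n)_m$. So some player $W$ has a winning strategy $\Sigma$.

\paragraph{Runs that never stop.}
Let $a$ be the union of the current nodes of such a run. We claim that $b=\chi(a)$.

First, no initial segment $u$ of $a$ is ever marked. Otherwise, once $u$ is marked, the current node would have to equal $u$ or jump past it. The former stops the game. The latter requires a challenge to an extension of $u$, which the definition of $E$ excludes.

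If $b(i)=0$, then $a$ extends a node outside $K_i$, so $a\notin[K_i]$. Suppose that $b(i)=1$ and $a\notin[K_i]$. Let $t\subseteq a$ be the shortest node outside $K_i$ that extends the current node at the start of round $i$. By the previous paragraph, $t\in E$ in that round. Then $t$ gets marked, a contradiction.

\paragraph{Default moves.}
Consider a position consistent with $\Sigma$ at the start of a round. We define a \emph{default} way of playing steps (a) and (b).

If $W=\I$, the set $Z$ is given by $\Sigma$, and $\II$ accepts. If $W=\II$, let $Z$ be the set of $t\in E$ that $\Sigma$ does not challenge in reply to any subset of $E$. Then $\Sigma$ must accept $Z$. In both cases the following holds:
\begin{itemize}
\item[($*$)] If the default moves mark $t$ for $W$, then steps (a) and (b) can instead be played, consistently with $\Sigma$, so that $t$ is challenged.
\end{itemize}
Indeed, if $W=\I$, then $t\in Z$ and $\II$ may challenge it. If $W=\II$, then $t\in E\setminus Z$, so $\Sigma$ challenges $t$ in reply to some set.

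Call a position \emph{normal} if it is consistent with $\Sigma$ and all its acceptances arise from default moves. Call it \emph{ready at $t$} if it is normal, ends just after a step (b), and has $t$ as its current node, with $t$ unmarked.

Let $\rho$ be a normal position that is empty or ends just after a step (c), with current node $t$. We define a position $\rho^+$ that is ready at $t$. If $t$ is unmarked, first append the default moves. If $t$ is still unmarked, this is $\rho^+$. In the remaining cases the game has stopped at $t$. Since $\Sigma$ is winning, $t$ was marked for $W$, say in round $j$. Cut the position back to the start of round $j$, and use $(*)$ to replay steps (a) and (b) with a challenge to $t$. The result is $\rho^+$.

\paragraph{The tree.}
We build a tree $T$ together with positions $\rho_s$, ready at $s$, for $s\in T$. Let $\rho_\emptyset=\emptyset^+$. Given $\rho_s$, let $T(s)$ be the set of points that can be picked in the next step (c), consistently with $\Sigma$. For each $v\in T(s)$, choose such a continuation $\rho$ of $\rho_s$ and put $\rho_{s\cat v}=\rho^+$.

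If $W=\I$, then $T(s)$ is the set offered by $\Sigma$, so $T$ is a $Q$-tree. If $W=\II$, then $T(s)$ contains $\Sigma$'s reply to each member of $Q_s$, so $T$ is a $\check Q$-tree.

Let $a\in[T]$. We show by induction on $j$ that, for all large $l$, the position $\rho_{a\res l}$ reaches step (b) of round $j$, and its moves up to that step do not depend on $l$. Suppose this holds for all rounds before $j$, from $l_0$ on. After $l_0$ there is no cut back to a round before $j$, since a cut replaces an acceptance by a challenge. Hence $\rho_{a\res l}$ reaches step (b) of round $j$ for all $l>l_0$. Its moves up to that step can then change only through a cut back to round $j$. This replaces the acceptance in round $j$ by a challenge, so it happens at most once.

The positions $\rho_{a\res l}$ therefore converge to a run that is consistent with $\Sigma$ and never stops. Its current nodes are initial segments of $a$ of unbounded length, so $b=\chi(a)$ in this run. As $W$ wins it, we have $a\in A$ if $W=\I$, and $a\notin A$ if $W=\II$.
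\end{proof}

\begin{proposition}\label{PropCH}
Let $k,m\ge1$. The theory $\ZFC^-_k+\CH$ proves $\Adv((\Sigma^0_{k+3})_m)$.
\end{proposition}
\begin{proof}
Fix an analytic Gowers space, a subspace $p$ and a $(\Sigma^0_{k+3})_m$ set $A$. Let $X_0=X$ and $X_{j+1}=\Ps(X_j^{<\omega})$. These sets exist for indices up to $k$, with $|X_j|=|\Ps^j(\omega)|$ for $j\ge1$.

By Theorem \ref{ThmMartin}, $(\Sigma^0_3)_m$ games on $X_k$ are determined. Apply Lemma \ref{LemUnravel} $k-1$ times, to the quantifier systems of ordinary games. It follows that $(\Sigma^0_{k+2})_m$ games on $X_1$ are determined.

Let $\B$ be given by Lemma \ref{LemTower} with $M=V$. One more application of Lemma \ref{LemUnravel} shows that $A$ is $Q^\B$-determined. By Lemma \ref{LemTower}, the witnessing tree is a $\I$-tree or a $\II$-tree below some $q\le p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBorel}(1)]
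Let the real $x$ code the space, the subspace $p$ and the set $A$. The inner model $L[x]$ satisfies $\ZFC^-_k+\CH$ (compare \cite[Lemma 4.1]{AK}). By Proposition \ref{PropCH} it contains a witness $(q,T)$, and this remains a witness in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSchemes}]
One direction is Lemma \ref{LemLower}. For the other, let $k=n-3$ and fix $m$. Choose $m'$ so large that $\KP^k_{m'}+V=L[x]$ proves $\Adv((\Sigma^0_n)_m)$ and that its transitive models are $\Sigma^1_1$-correct. This is possible by Proposition \ref{PropCH}.

Assume $\Det_\omega((\Sigma^0_n)_{m'})$, and let $x$ code a space, a subspace and a $(\Sigma^0_n)_m$ set. Theorem \ref{ThmAK}(2) gives a model $L_\alpha[x]$ of $\KP^k_{m'}$. The witness $(q,T)$ that it contains is a witness in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBorel}(3)]
Consider the auxiliary game of Lemma \ref{LemUnravel} for an ordinary $\Sigma^0_{k+4}$ game on $\omega$. In step (c), the appropriate player may simply choose a digit. In step (a), let $\I$ play a real coding a set of nodes, and let $Z$ be its intersection with $E$. All other moves are integers.

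At any stage, the current node, the bits $b(i)$ so far, and the marking of any given node depend on only finitely many digits of the moves. So the payoff is $\Sigma^0_{k+3}$ for the usual topology. Hence $\Det_\R(\Sigma^0_{k+3})$ implies $\Det_\omega(\Sigma^0_{k+4})$, and thus $\forall m\ \Det_\omega((\Sigma^0_{k+3})_m)$. We saw in the proof of (2) that this is unprovable in $\ZFC^-_k$.
\end{proof}

\section{Adversarial Ramsey Principles in the Projective Hierarchy}\label{SectProj}

We now apply Lemma \ref{LemTower} to a model $M$ with only countably many reals. The set $\B$ is then countable, so $Q^\B$-determinacy reduces to the determinacy of a game on the integers. The difficulty is that an arbitrary winning strategy need not have its successor sets in $M$. We show that the canonical one does.

\subsection{Canonical strategies}

A \emph{semiscale} on $A$ is a sequence of ordinal-valued functions $\varphi_i$ on the ambient space with the following property: if $a_j\in A$, $a_j\to a$, and each $\varphi_i(a_j)$ is eventually constant in $j$, then $a\in A$. Let $\varepsilon(a)=0$ for $a\in A$ and $\varepsilon(a)=1$ otherwise. Put
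\[\psi_k(a)=(\varepsilon(a),\varphi_0(a),\dots,\varphi_k(a)),\]
and compare these tuples lexicographically. Then:
\begin{itemize}
\item[($\dagger$)] If $a_0\in A$, $a_k\to a$, and $\psi_k(a_{k+1})\le\psi_k(a_k)$ for all $k$, then $a\in A$.
\end{itemize}
This holds because all $a_k$ lie in $A$ and each $\psi_i(a_k)$ is non-increasing for $k\ge i$.

Consider a game with a nonempty countable set of legal moves at each position, and a continuous map $\pi$ from runs to outcomes. Suppose that player $W$ moves at the fixed indices $i_0<i_1<\cdots$, and aims at a set of outcomes that carries a semiscale.

For positions $h,h'$ of length $i_k+1$, the \emph{comparison game} $H_k(h,h')$ is played by First and Second. They extend $h$ and $h'$ to runs $z$ and $z'$, one index at a time. At an index of $W$, First extends $z'$ and then Second extends $z$. At any other index, First extends $z$ and then Second extends $z'$. Second wins if $\psi_k(\pi z)\le\psi_k(\pi z')$.

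Write $h\preceq_kh'$ if Second has a winning strategy. A move $c$ of $W$ at a position $h$ of length $i_k$ is \emph{minimal} if $h\cat c\preceq_kh\cat c'$ for all legal $c'$. The next lemma is the core of the third periodicity theorem \cite[6E]{Mos}. We recall its proof in the Appendix.

\begin{lemma}[Moschovakis]\label{LemMinimal}
Suppose that the comparison games are determined and that $W$ has a winning strategy. Then $W$ has a minimal move at each of his positions, and he wins every run in which all his moves are minimal.
\end{lemma}

Fix an analytic Gowers space and a set $A\subseteq X^\omega$. Suppose that $A$ and its complement are equipped with semiscales. A \emph{table} is a real $y$ coding nonempty sets $y_{i,s}\subseteq X$, for $i\in\omega$ and $s\in X^{<\omega}$.

The game $\G(y)$ is played as follows. At a node $s$ of even length, $\II$ names an integer $i$ and $\I$ picks the next point from $y_{i,s}$. At nodes of odd length, the roles are exchanged. Player $\I$ wins if the sequence of points is in $A$. For a set $\B$ of subspaces, $\G(\B)$ is the same game with subspaces $r\in\B$ named in place of integers, and $r[s]$ in place of $y_{i,s}$. Each player has his own comparison games, defined from the semiscale on his side.

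\begin{proposition}\label{PropCriterion}
Let $p$ be a subspace, and let $M$ be a transitive model of $\ZFC+\CH$ containing $p$ and a code for the space. Suppose that:
\begin{enumerate}
\item $\Ps(\Ps(\omega))\cap M$ is countable;
\item for every table $y$, the game $\G(y)$ and its comparison games are determined;
\item if $g$ is generic over $M$ for the collapse to $\omega$ of a nonempty set of reals, and $y\in M[g]$ is a table, then each relation $\preceq_k$ of $\G(y)$, for either player, belongs to $M[g]$.
\end{enumerate}
Then, below some $q\le p$, there is a $\I$-tree $T$ with $[T]\subseteq A$ or a $\II$-tree $T$ with $[T]\cap A=\emptyset$.
\end{proposition}

\begin{proof}
Let $\B\in M$ be given by Lemma \ref{LemTower}. It is countable in $V$. For a surjection $g\colon\omega\to\B$, let $y_g$ be the table with entries $g(i)[s]$. The game $\G(y_g)$ differs from $\G(\B)$ only in that subspaces are named by indices, and the same is true of their comparison games. Hence $\G(\B)$ and its comparison games are determined. Let $W$ be the winner of $\G(\B)$, and let $\preceq_k$ denote his comparison relations in $\G(\B)$.

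We claim that $\preceq_k$ belongs to $M$ for each $k$. By (1), there are mutually $M$-generic surjections $g,g'\colon\omega\to\B$. The relation $\preceq_k$ is the image under $g$ of the corresponding relation for $\G(y_g)$. Since $y_g\in M[g]$, it belongs to $M[g]$ by (3). It likewise belongs to $M[g']$. A subset of $M$ that lies in two mutually generic extensions lies in $M$, which proves the claim.

Let $\Sigma$ be the set of positions of $\G(\B)$ in which all moves of $W$ are minimal. The positions in $\Sigma$ of any given length are defined from finitely many of the $\preceq_k$, so they form a set in $M$.

We build a tree $T$, attaching to each $s\in T$ a position $h_s\in\Sigma$ that consists of $|s|$ full rounds and whose points form $s$. If $W$ picks the point at $s$, put
\[T(s)=\{v:\ h_s\cat r\cat v\in\Sigma\text{ for some }r\in\B\}.\]
This set is in $M$. It is $\B$-positive at $s$, because $W$ has a minimal reply to every $r\in\B$. For each $v\in T(s)$, choose a witness $r$ and let $h_{s\cat v}=h_s\cat r\cat v$.

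If instead $W$ names the subspace at $s$, choose a minimal move $r$. Put $T(s)=r[s]$ and $h_{s\cat v}=h_s\cat r\cat v$. This $T(s)$ is in $M$ and is $\B$-large at $s$.

Thus $T$ is a $Q^\B$-tree if $W=\I$ and a $\check Q^\B$-tree if $W=\II$, and all its successor sets are in $M$. Every branch is the outcome of a run in which $W$ plays minimal moves, so it lies on $W$'s side by Lemma \ref{LemMinimal}. Now apply Lemma \ref{LemTower}.
\end{proof}

\subsection{Models from determinacy}

For a real $y$, let $\Lambda_0(y)$ be the class $({<}\omega^2\text{-}\Pi^1_1)(y)$, the union of the levels $\omega\cdot m$ of the difference hierarchy over $\Pi^1_1(y)$. Let $\Lambda_{n+1}(y)=\Game\Lambda_n(y)$, where $\Game$ is the game quantifier on $\omega$.

These classes increase with $n$ and are closed under substitutions recursive in $y$. Also, $\Lambda_n(y)$ contains $\Sigma^1_{n+1}(y)$ and $\Pi^1_{n+1}(y)$. The class $\Lambda_0(y)$ is a Boolean algebra. This property passes from $\Lambda_n(y)$ to $\Lambda_{n+1}(y)$ when the $\Lambda_n$ games are determined: complements use determinacy, and intersections are obtained by playing two games side by side.

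Let $M_n(x)$ be the canonical inner model over $x$ with $n$ Woodin cardinals, so that $M_0(x)=L[x]$. We use the following known facts.

\begin{theorem}[Harrington, Martin, Neeman, Woodin]\label{ThmMice}
Assume $\ZFC+\Det_\omega(\Pi^1_{n+1})$, and let $x,y$ be reals.
\begin{enumerate}
\item $M_n^\#(x)$ exists and is $\omega_1$-iterable. In particular, $M_n(x)$ is a model of $\ZFC+\CH$ containing only countably many sets of reals.
\item All $\Lambda_n(y)$ games are determined.
\item Every $\Lambda_{n+1}(y)$ subset of $\omega$ belongs to $M_n(y)$.
\item Let $g$ be generic over $M_n(x)$ for the collapse to $\omega$ of a nonempty set of reals. If $y\in M_n(x)[g]$ computes $x$ and $g$, then $M_n(y)$ and $M_n(x)[g]$ have the same reals.
\end{enumerate}
\end{theorem}

For (1), see \cite{Harrington} when $n=0$ and \cite{MSW} when $n\ge1$. Items (2) and (3) are due to Martin for $n=0$ (see \cite{Martin83}) and to Neeman \cite{Neeman95,Neeman02} for $n\ge1$. Item (4) is trivial for $n=0$. In general, it is the standard reorganization of a small generic extension of a mouse as a mouse over the generic; see \cite{SS}.

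We also need semiscales on both sides of the game with norms of the right complexity. These come from the work of Busch \cite{Busch} and Steel \cite{Steel} on analytic sets, and from the periodicity theorems \cite[6C]{Mos}. A proof is included in the Appendix.

\begin{lemma}\label{LemScales}
Suppose that all $\Lambda_j(y)$ games are determined, for all $j<n$ and all reals $y$. Then every $\Sigma^1_{n+1}(x)$ or $\Pi^1_{n+1}(x)$ set has a semiscale such that each of the relations $\varphi_i(a)\le\varphi_i(a')$ is in $\Lambda_n(x)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmProj}]
Each of (1) and (2) implies (3), by Lemma \ref{LemLower} and the symmetry between the players. For the converse, we shift the index and assume $\Det_\omega(\Pi^1_{n+1})$ with $n\ge0$. Fix an analytic Gowers space, a subspace $p$, and a set $A$ that is $\Sigma^1_{n+1}(x)$ or $\Pi^1_{n+1}(x)$, where $x$ also codes $p$ and the space.

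Equip $A$ and its complement with the semiscales of Lemma \ref{LemScales}. As $\Lambda_n(x)$ is a Boolean algebra, each relation $\psi_k(a)\le\psi_k(a')$ belongs to it. We verify the hypotheses of Proposition \ref{PropCriterion} for $M=M_n(x)$. The first holds by Theorem \ref{ThmMice}(1).

Given a table $y$, read each illegal choice of a point as the least legal one. Then $\G(y)$ and its comparison games are games on $\omega$ with payoffs in $\Lambda_n(x\oplus y)$. By Theorem \ref{ThmMice}(2), they are determined.

For fixed $k$, the payoff of $H_k(h,h')$ is in $\Lambda_n(x\oplus y)$ uniformly in $h$ and $h'$. So $\preceq_k$ is a $\Lambda_{n+1}(x\oplus y)$ set of integers. Suppose that $y\in M[g]$, with $g$ as in the third hypothesis. By Theorem \ref{ThmMice}(3), the relation $\preceq_k$ lies in $M_n(x\oplus y\oplus g)$. By Theorem \ref{ThmMice}(4), it lies in $M[g]$.

Proposition \ref{PropCriterion} and Lemma \ref{LemTrees} now show that $A$ is adversarially Ramsey. The last assertion of the theorem follows from the Martin--Harrington theorem \cite{Harrington}.
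\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAD}]
Outside of inner models of $\ZFC$, the proofs of Lemmas \ref{LemTrees}, \ref{LemTower} and \ref{LemMinimal} and of Proposition \ref{PropCriterion} use no more choice than $\mathsf{DC}_\R$, which is part of $\AD^+$. By Lemma \ref{LemTrees}, being a counterexample is projective in $A$. Woodin's $\Sigma^2_1$ basis theorem (see \cite{Larson}) shows that, if there is a counterexample, there is one that is Suslin and co-Suslin. Then $A$ and its complement have semiscales, and all the relevant games are determined.

The set of tuples $(y,W,k,h,h')$ such that $h\preceq_kh'$ for player $W$ in $\G(y)$ is $\infty$-Borel. So there is a set of ordinals $S$ such that, for each table $y$, all these relations belong to $L[S,y]$. Let $x$ code the space and the given subspace. Since $\omega_1^V$ is inaccessible in $L[S,x]$, there is a generic extension $M$ of $L[S,x]$ by the usual countably closed forcing for $\CH$. This $M$ satisfies the hypotheses of Proposition \ref{PropCriterion}, so $A$ is not a counterexample.
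\end{proof}

\appendix
\section{Appendix: Proofs of some results of Busch, Moschovakis and Steel}

The arguments in this appendix are known. We include them because we need the statements in a particular form.

\begin{proof}[Proof of Lemma \ref{LemMinimal}]
Suppose that there is no minimal move at a position $h$ of length $i_k$. Choose moves $c_0,c_1,\dots$ and winning strategies $F_j$ for First in $H_k(h\cat c_j,h\cat c_{j+1})$. We build runs $z_j\supseteq h\cat c_j$ simultaneously.

At an index of $W$, the strategy $F_j$ supplies the move of $z_{j+1}$, and $z_0$ receives any legal move. At other indices, $F_j$ supplies the move of $z_j$. This is well defined, since First's moves depend only on earlier indices. Each pair $(z_j,z_{j+1})$ is then consistent with $F_j$. So $\psi_k(\pi z_{j+1})<\psi_k(\pi z_j)$ for all $j$, which is impossible.

Now let $\sigma$ be a winning strategy for $W$, and let $z$ be a run in which his moves are minimal. We build runs $z_k\supseteq z\res i_k$ such that $z_0$ follows $\sigma$, and $(z_{k+1},z_k)$ follows a winning strategy $S_k$ for Second in
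\[H_k\big(z\res(i_k+1),\ z_k\res(i_k+1)\big).\]
By minimality, $S_k$ can be chosen as soon as $z_k(i_k)$ is known.

At index $j$, let $k$ be least with $j\le i_k$. The runs $z_l$ with $l>k$ copy $z(j)$. If $j<i_k$, then so does $z_k$, and $S_{k-1},\dots,S_0$ in turn supply the moves of $z_{k-1},\dots,z_0$. If $j=i_k$, then $\sigma$ supplies the move of $z_0$, and $S_0,\dots,S_{k-1}$ in turn supply those of $z_1,\dots,z_k$.

The outcome $\pi z_0$ is a win for $W$. Moreover, $\pi z_k\to\pi z$ and $\psi_k(\pi z_{k+1})\le\psi_k(\pi z_k)$ for all $k$. By $(\dagger)$, $\pi z$ is a win for $W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemScales}]
We argue by induction on $n$, for subsets of finite products of $X^\omega$ and $\omega^\omega$. For a $\Pi^1_1(x)$ set, take a $\Pi^1_1(x)$-scale and give each norm a common top value off the set.

For a $\Sigma^1_1(x)$ set $A$, write $a\in A$ if and only if the tree $U_a$ has a branch. Here $U_a$ is recursive in $x$ and $a$, and its $l$th level depends only on $a\res l$. For $u\in\omega^{<\omega}$, let $\varphi_u(a)$ be the least $j$ such that $U_a$ has a branch through $u\cat j$, or $\omega$ if there is none. Suppose that $a_i\in A$, $a_i\to a$, and $\varphi_u(a_i)$ has eventual value $\lambda_u$ for each $u$. Then the recursion $b(l)=\lambda_{b\res l}$ defines a branch of $U_a$. So the $\varphi_u$ form a semiscale.

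For the complexity, consider the increasing sequence of $\Sigma^1_1(x)$ sets
\begin{align*}
V_{2j}&=\{(a,a'):\varphi_u(a)\le j\text{ or }\varphi_u(a')<j\},\\
V_{2j+1}&=\{(a,a'):\varphi_u(a)\le j\text{ or }\varphi_u(a')\le j\}.
\end{align*}
We have $\varphi_u(a')<\varphi_u(a)$ exactly when there is a first set containing $(a,a')$ and its index is odd. So the norm relations are in $\Lambda_0(x)$.

For the inductive step, let $B\in\Lambda_n(x)$ have a semiscale with norm relations in $\Lambda_n(x)$. We treat the two real quantifiers.

\emph{Case $A=\{a:\exists b\ (a,b)\in B\}$.} Let $\theta_k(a,b)$ be the tuple
\[(\varepsilon(a,b),\varphi_0(a,b),b(0),\dots,\varphi_k(a,b),b(k)),\]
and let $\varphi'_k(a)$ be its lexicographic minimum over all $b$, viewed as an ordinal. Suppose that $a_j\in A$ converge to $a$ and that each $\varphi'_k(a_j)$ is eventually constant. Choose $b_j$ minimizing $\theta_j(a_j,\cdot)$. Then $b_j$ also minimizes $\theta_k(a_j,\cdot)$ for $k\le j$. Hence $(a_j,b_j)\in B$, the $b_j$ converge to some $b$, and $(a,b)\in B$.

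Consider the game in which the players produce $b$ and $b'$, with the first winning if $\theta_k(a,b)\le\theta_k(a',b')$. He has a winning strategy exactly when $\varphi'_k(a)\le\varphi'_k(a')$, since either player can simply play a minimizing witness. So this relation is in $\Lambda_{n+1}(x)$.

\emph{Case $A=\{a:\forall b\ (a,b)\in B\}$.} For $u\in\omega^{<\omega}$, let First and Second alternately play the digits of $b$ and $b'$. Second wins if
\[\psi_{|u|}(a,u\cat b)\le\psi_{|u|}(a',u\cat b').\]
Write $a\le_ua'$ if Second has a winning strategy. This relation is in $\Lambda_{n+1}(x)$. It is reflexive by copying and transitive by composing strategies.

There is no sequence with $a_j\not\le_ua_{j+1}$ for all $j$: chaining First's winning strategies, as in the previous proof, would give an infinite descending sequence of values of $\psi_{|u|}$. Hence $\le_u$ is a prewellordering. Let $\varphi'_u$ be its rank function.

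Suppose that $a_j\in A$ converge to $a$ and that each $\varphi'_u(a_j)$ is eventually constant. Fix $b$. Passing to a subsequence, we may assume $a_{j+1}\le_{b\res j}a_j$, as witnessed by a strategy $S_j$. Define reals $b_j$ as follows. For $j>i$, let $b_j(i)=b(i)$. For $j=i,i-1,\dots,0$, let $b_j(i)$ be the reply of $S_j$ to the digit $b_{j+1}(i)$.

Then $(a_0,b_0)\in B$, $(a_j,b_j)\to(a,b)$, and $\psi_j(a_{j+1},b_{j+1})\le\psi_j(a_j,b_j)$ for all $j$. By $(\dagger)$, $(a,b)\in B$. Since $b$ was arbitrary, $a\in A$.
\end{proof}

\end{document}
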